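# Continuity of the Phase Transition in Totalistic Probabilistic Cellular Automata with One Absorbing State

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider one-dimensional two-state totalistic probabilistic cellular automata of arbitrary radius, in which a cell with $k$ occupied neighbors becomes occupied with probability $p_k$. We prove that, if $p_k$ is nondecreasing and less than one and $p_k/k$ is strictly decreasing, the asymptotic density is a continuous function of the transition probabilities. The transition to the empty state is therefore second order, and there is no jump inside the active phase. Moreover, the asymptotic state does not depend on the initial density, damage does not spread, and a single cell can survive exactly when the asymptotic density is positive. No additivity or duality is needed. For radius one, this establishes in an explicit region the absence of a first-order transition observed numerically by Bagnoli, Boccara and Palmerini.

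## 1 Introduction

Probabilistic cellular automata (PCA) with an absorbing state, such as the Domany–Kinzel automaton [1], are among the simplest nonequilibrium systems that have a phase transition. Continuous transitions of this kind are expected to fall in the class of directed percolation [2]. Whether a given transition is continuous is a separate question, on which approximations and simulations often disagree.

Bagnoli, Boccara and Palmerini [3] (see also [4], and [5] for larger radii) introduced a totalistic three-input PCA with probabilities $p_1,p_2,p_3$. For $p_3=1$ they found a first-order line. For $p_3<1$ their simulations showed no first-order transition, although the mean-field approximation still predicts one. So does the pair approximation of Atman, Dickman and Moreira [6]. Hinrichsen [7] argued heuristically against such transitions in one dimension, while a recent preprint of Durrett [8] argues that they occur in cooperative models with fast stirring.

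For *additive* rules, the density is the survival probability of a dual process, and its continuity can be obtained by the method of Bezuidenhout and Grimmett [9]. Recent general results on additive systems are in [10]. Gray [11] treated nonadditive attractive spin systems with nearest-neighbor interactions in continuous time, where paths cannot jump over each other.

For general attractive PCA, Bezuidenhout and Gray [12] proved that a *finite* population dies out at its critical point. Hartarsky [13] proved exponential decay strictly below the threshold at which the density becomes positive. These results do not exclude a jump of the density, at that threshold or above it, and they do not identify the two thresholds.

In this paper we exclude all such jumps for a class of rules that are in general nonadditive, and whose paths can jump over each other. We replace the dual process by a random genealogy, in the spirit of the ancestral constructions of population genetics [14]. An entropy coupling of Marton's type [15] gives an inequality resembling reverse hypercontractivity [16], which replaces the square-root trick of percolation theory. The geometric part draws on Durrett's overlapping parallelograms [17], on the idea of gluing paths that come close many times [18], and on the use of crossing probabilities to fix the spatial scale [19].

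## 2 The model

Fix a radius $r\ge1$ and put $d=2r+1$. The *parents* of a site $(x,t)\in\mathbb Z^2$ are the $d$ sites $(y,t-1)$ with $|y-x|\le r$. Let $U_z$, $z\in\mathbb Z^2$, be independent and uniform on $(0,1)$. A site $z$ with $k$ occupied parents is occupied if and only if $U_z\le p_k$, where $p_0=0$. For $r=1$ this is the model of [3], with one random number per site.

We study the region $\mathcal S$ defined by
$$
0<p_1\le p_2\le\dots\le p_d<1,\qquad p_1>\frac{p_2}{2}>\dots>\frac{p_d}{d}. \tag{1}
$$

Let $\xi_t^\zeta$ be the set of occupied cells at time $t$ for the initial set $\zeta$. By monotonicity, $c_t(p)=P(0\in\xi_t^{\mathbb Z})$ decreases to a limit $c(p)$, the asymptotic density. Both phases occur in $\mathcal S$. Indeed $c=0$ if $p_1<1/d$, since $p_k\le kp_1$, and $c>0$ if $p_1$ is close to 1, by comparison with oriented site percolation.

**Theorem 1.**

*(a) The function $c$ is continuous on $\mathcal S$. In particular, it vanishes on the boundary of the active phase in $\mathcal S$.*

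*(b) Let $p\in\mathcal S$, and let the cells of $\zeta$ be occupied independently with probability $\rho>0$. Then $P(0\in\xi_t^{\mathbb Z}\setminus\xi_t^\zeta)\to0$. Hence the density tends to $c(p)$ for every $\rho$, and the density of damage between any two such replicas tends to zero.*

*(c) For $p\in\mathcal S$, a single occupied cell survives with positive probability if and only if $c(p)>0$.*

We shall also run the automaton in restricted domains. Let $S\subset D\subset\mathbb Z^2$, with $D$ bounded below in time. We write $\xi^{S,D}$ for the set of occupied sites when the *source* $S$ is forced to be occupied and the complement of $D$ is forced to be empty. This set is increasing in $S$ and $D$. We write $S\to_D C$ if it meets $C$. Only sites on paths from $S$ to $C$ affect this event, and in all our applications there are finitely many of them.

Here a *path* is a sequence of sites, each a parent of the next, and $\gamma_t$ denotes the position of the path $\gamma$ at time $t$. Two paths $\gamma,\pi$ *cross* if $\gamma_s\le\pi_s$ and $\gamma_t\ge\pi_t$ at some times $s,t$ at which both are defined.

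## 3 Mean-field approximation

The mean-field map $\varphi(c)=\sum_k\binom dk p_kc^k(1-c)^{d-k}$ satisfies
$$
\frac{\varphi(c)}c=d\,E\left[\frac{p_{1+X}}{1+X}\right],
$$
where $X$ is binomial with parameters $d-1$ and $c$. Under (1) this ratio is strictly decreasing, so the mean-field transition is continuous. Theorem 1 says that this conclusion survives the correlations. It also applies on some lines where the mean-field density jumps (Section 7.2).

For $r=1$, the additive rules are those nondecreasing rules for which $2p_2\ge p_1+p_3$ and $p_3\ge3(p_2-p_1)$. In the plane $(p_1/p_3,p_2/p_3)$ they fill a triangle of area $2/36$, whereas $\mathcal S$ fills a quadrilateral of area $5/36$. The hypothesis $p_d<1$ cannot be dropped from our argument: it is what makes Lemma 3 below work.

## 4 Genealogies

Fix $p\in\mathcal S$. For $0\le j<k\le d$ put
$$
\alpha_{jk}=\frac{kp_j-jp_k}{(k-j)p_k}.
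$$
By (1), $\alpha_{jk}\in(0,1]$ when $j>0$. Fix $\alpha>0$ strictly smaller than all these positive numbers, and put $\kappa=(1-\alpha)^{1/d}$. The same $\alpha$ can be used in a neighborhood of $p$.

### 4.1 Gluing

Let $\xi=\xi^{S,D}$. Each site of $\xi\setminus S$ chooses a *mother* uniformly among its parents in $\xi$. Following mothers backward from $z\in\xi$ until $S$ is reached gives a path, the *lineage* of $z$. Its first site is the *origin* of $z$.

Given $A\subset S$, we construct a set $\eta$ with $A\subset\eta\subset\xi$, in order of increasing time and using independent coins. Suppose that $z\notin A$ has $j$ parents in $\eta$ and $k$ parents in $\xi$.

- If $z\in S$, it joins $\eta$ with probability $p_j$.
- If $z\in\xi\setminus S$ and its mother is in $\eta$, it joins $\eta$.
- If $z\in\xi\setminus S$ and its mother is not in $\eta$, it joins $\eta$ with probability $\alpha_{jk}$.

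Since $p_k[\,j/k+(1-j/k)\alpha_{jk}]=p_j$, the pair $(\eta,\xi)$ has the law of $(\xi^{A,D},\xi^{S,D})$. The set $\xi$ and the mothers do not depend on $A$ or on the coins.

When $\xi$ meets $C$, let $z$ be the first site of $\xi\cap C$ in some fixed order, and let $\gamma$ be its lineage. A site of $\gamma$ other than the origin is *exposed* if it has a parent in $\eta$ but its mother is not in $\eta$.

**Lemma 1.**

*(i) There are weights $\lambda(y)\ge0$, $y\in S$, with sum $P(S\to_DC)$, such that $P(A\to_DC)\ge\sum_{y\in A}\lambda(y)$ for every $A\subset S$.*

*(ii) The probability that $z\notin\eta$ and $\gamma$ has at least $l$ exposed sites is at most $(1-\alpha)^l$. Also,*
$$P(z\in\eta\text{ or }\gamma\text{ has an exposed site})\le P(z\in\eta)/\alpha .$$

*(iii) If $z\notin\eta$ and $\gamma$ crosses $m$ disjoint paths contained in $\eta$, then $\gamma$ has at least $m/d$ exposed sites.*

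*Proof.* If any site of $\gamma$ is in $\eta$, then so is $z$. This gives (i), with $\lambda(y)$ the probability that $z$ exists and has origin $y$.

For (ii), condition on $\xi$ and the mothers, and reveal the coins in time order. Whether a site is exposed is known before its coin is tossed, and an exposed site joins $\eta$ with probability at least $\alpha$. Applying this to the first $l$ exposed sites gives the first bound. Applying it to the first exposed site gives the second.

In (iii), $\gamma$ is disjoint from $\eta$. If it crosses $\pi\subset\eta$, the two paths exchange their order in a single step, say $\pi_t<\gamma_t$ and $\gamma_{t+1}<\pi_{t+1}$. Then $|\gamma_{t+1}-\pi_t|<r$, so $(\gamma_{t+1},t+1)$ has a parent on $\pi$ and is exposed. One site has parents on at most $d$ of the disjoint paths. ∎

Parts (ii) and (iii) immediately give the following.

**Lemma 2.** *Let $A\subset S$. Let $G$ be the event that every path in $D\setminus A$ from $S\setminus A$ to $C$ crosses $m$ disjoint paths contained in $\xi^{A,D}$. Then*
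$$
P(S\to_DC,\ G,\ A\not\to_DC)\le\kappa^m .
$$

### 4.2 Combining obstructions

For a nonadditive rule, an occupied path may depend on occupied sites next to it. It may thus disappear when the domain is restricted, and Harris's inequality does not suffice to combine obstructions. The next lemma overcomes this.

**Lemma 3.** *Let $(S,D,C)$ and $(S_i,D_i,C_i)$, $1\le i\le N$, have finite domains. Suppose that every path in $D$ from $S$ to $C$ contains, for some $i$, a subpath in $D_i$ from $S_i$ to $C_i$. Then*
$$
P(S\not\to_DC)\ \ge\ \prod_{i}P(S_i\not\to_{D_i}C_i)^K,\qquad K=\frac1{2p_1^2(1-p_d)} .
$$

*Proof.* We may assume that all the factors are positive. Order the sites by increasing time. Let $Q_i$ be the law of $\xi^{S_i,D_i}$ conditioned to miss $C_i$.

Consider $z\in D_i\setminus S_i$. Given the earlier sites, let $j_i$ be its number of occupied parents, and $q_i$ its occupation probability under $Q_i$. Put $s_i(z)=(1-q_i/p_{j_i})_+$. Put $s_i(z)=0$ if $j_i=0$ or $z\notin D_i\setminus S_i$. The chain rule for relative entropy and Pinsker's inequality give
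$$
2p_1^2\sum_zE_{Q_i}\,s_i(z)^2\le-\log P(S_i\not\to_{D_i}C_i). \tag{2}
$$

We now construct, site by site, processes $\xi^i$ with laws $Q_i$ and a process $\tilde\xi$ with source $S$ and domain $D$. A site $z\in D\setminus S$ with $k$ parents in $\tilde\xi$ joins $\tilde\xi$ with probability $(1-s)p_k$, where $s=\max_is_i(z)$. It then chooses a uniform mother. Let $\Phi_i$ be the set of sites of $\tilde\xi$ whose lineage has a final segment in $D_i$ starting in $S_i$.

We maintain the inclusion $\Phi_i\subset\xi^i$. Only sites $z\in(D\setminus S)\cap(D_i\setminus S_i)$ with $f\ge1$ parents in $\Phi_i$ need attention. For such a site $f\le\min(k,j_i)$. By (1), it joins $\Phi_i$ with conditional probability
$$
(1-s)\,p_k\,\frac fk\le(1-s_i)\,p_f\le(1-s_i)\,p_{j_i}\le q_i .
$$
We can therefore put $z$ in $\xi^i$ whenever it joins $\Phi_i$, and otherwise with the probability that brings the total to $q_i$. At all other sites we sample $\xi^i$ according to $Q_i$. Each $\xi^i$ then has law $Q_i$.

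It follows that no $\Phi_i$ meets $C_i$. By the hypothesis on paths, $\tilde\xi$ misses $C$ almost surely. Hence $-\log P(S\not\to_DC)$ is at most the relative entropy of the law of $\tilde\xi$ with respect to that of $\xi^{S,D}$.

The relative entropy of a Bernoulli law of mean $(1-s)p_k$ with respect to one of mean $p_k$ is at most $s^2p_k/(1-p_k)$. The chain rule and convexity thus give
$$
-\log P(S\not\to_DC)\le\frac1{1-p_d}\sum_i\sum_zE\,s_i(z)^2 .
$$
Together with (2), this proves the lemma. ∎

## 5 Finite-size criterion

For a real function $g$ on an interval of integer times, the *tube* of half-width $w$ around $g$ is $\{(x,t):|x-g(t)|\le w\}$. A tube $T$ is *open* if its bottom row $\to_T$ its top row, and it *fails* otherwise. Widening or shortening an open tube leaves it open.

A tube around $g(t)=vt$, $0\le t\le n$, is *$m$-good* if $w\ge r$, $vn\ge160mw$, and it fails with probability less than $\kappa^m$. We show here that a single $m$-good tube, with $m$ large, implies parts (a) and (b) of Theorem 1 at $p$.

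### 5.1 Chains of tubes

**Lemma 4.** *Let $1\le\sigma<\tau$ be integers, and let $g$ be defined on $[0,\tau+\sigma]$. Put*
$$
b=|g(\sigma)-g(0)+g(\tau+\sigma)-g(\tau)|,\qquad R=b+\max g-\min g .
$$
*Suppose that the tube of half-width $w\ge r$ around $g$ fails with probability at most $\varepsilon<1$, and that $b\ge80mw$. Then the straight tube of slope $b/(4\tau)$, half-width $3R$ and duration $N\tau+\sigma$ fails with probability at most $[Nm(\varepsilon+\kappa^m)]^2$.*

*Proof.* Let $a$ be the average of $g(0),g(\sigma),g(\tau),g(\tau+\sigma)$. Define
$$
g_k(t)=kb/4+(-1)^k\big(g(t-k\tau)-a\big),\qquad k\tau\le t\le(k+1)\tau+\sigma .
$$
The curves $g_k$ and $g_{k+1}$ are both defined on $J_k=[(k+1)\tau,(k+1)\tau+\sigma]$. Their difference $g_k-g_{k+1}$ is $b/4$ at one end of $J_k$ and $-3b/4$ at the other.

Let the *bundle* $B_k$ consist of the $m$ tubes of half-width $2w$ around $g_k+10wi$, $0\le i<m$. Each contains a lattice copy of the original tube or of its mirror image, so each fails with probability at most $\varepsilon$.

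Since $\varepsilon<1$, the original tube contains a path from bottom to top, so $|g(t+1)-g(t)|\le3w$. Consequently, no path can step from one tube of a bundle to another. Also, the sites of $B_k$ and the parents of its non-bottom sites are within $10mw\le b/8$ of $g_k$.

Let $D_k=B_0\cup\dots\cup B_k$, and let $A$ be the bottom row of $B_0$. Let $F_k$ be the event that $\xi^{A,D_k}$ meets the top of every tube of $B_k$. Then $P(F_0^c)\le m\varepsilon$.

During $J_k$, the domain $D_k$ consists of $B_k$ alone. On $F_k$, the set $\xi^{A,D_k}$, and hence $\xi^{A,D_{k+1}}$, therefore contains $m$ disjoint paths in $B_k$ spanning $J_k$.

Let $T$ be a tube of $B_{k+1}$. Any path in $D_{k+1}$ from the bottom of $T$ to its top lies in $B_{k+1}$ after $J_k$. It is thus within $b/8$ of $g_{k+1}$ at both ends of $J_k$, and so it crosses all $m$ paths. Lemma 2, with $S$ the union of $A$ and the bottom of $T$, gives after summing over $T$
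$$
P(F_k\setminus F_{k+1})\le m(\varepsilon+\kappa^m). \tag{3}
$$

Finally, $D_{N-1}$ lies within distance $R$ of the line $x=bt/(4\tau)$. The straight tube of the statement contains two disjoint translates of it. It is open if $F_{N-1}$ occurs in either translate, and these two events are independent. ∎

**Lemma 5.** *There is $m_0=m_0(\kappa)$ with the following property. If $m\ge m_0$ and a tube of duration $n$ is $m$-good, then some tube of duration between $2n$ and $5760(m+1)n$ is $(m+1)$-good. Its shape depends only on $m$ and on the shape of the first tube.*

*Proof.* The first tube contains a path from bottom to top, so $vn-2w\le rn$ and $n\ge158$. Apply Lemma 4 with $\sigma=\lfloor n/3\rfloor$, $\tau=n-\sigma$ and $N=5760(m+1)$. Here $b=2v\sigma\ge vn/2\ge80mw$ and $R\le3b$.

The new tube has displacement at least $Nb/4\ge160(m+1)\cdot3R$. It fails with probability at most $(2Nm\kappa^m)^2$, which is less than $\kappa^{m+1}$ for large $m$. ∎

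We take $m_0$ so large that also $\kappa^{m_0}\le1/2$.

### 5.2 Loss of memory

**Proposition 6.** *If there is an $m$-good tube with $m\ge m_0$, then $c$ is continuous at $p$ and Theorem 1(b) holds at $p$.*

*Proof.* The failure probability of a tube is a polynomial in $p$. Hence the tube remains $m$-good, with the same $\kappa$, in a neighborhood $\mathcal V$ of $p$ in $\mathcal S$. By Lemma 5, for each $l\ge m$ there is a tube of duration $n_l$ that is $l$-good throughout $\mathcal V$.

Fix $t$ with $2n_l\le t\le2n_{l+1}$. Take $\sigma,\tau,b$ for the $l$-good tube as in Lemma 5. Put $N=\lceil(t-\sigma)/\tau\rceil$, so that $N\ge2$ and $N=O(l)$.

Build the chain of Lemma 4 with $N$ bundles of $l$ tubes. Translate it, and reflect it if necessary, so that it ends at time $t$ and its last curve goes from $-b/4$ at time $t-\sigma$ to $b/4$ at time $t$. Then $B_0$ starts at a time in $(-\tau,0]$, and $B_1$ starts at a positive time. Cut $B_0$ at time 0, and use as its source only the cells of $\zeta$.

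By Lemma 1(i), averaged over $\zeta$, the top of each tube of $B_0$ is reached with probability at least $\rho(1-\kappa^l)\ge\rho/2$. These events are independent. By Chernoff's bound, at least $\rho l/4$ of them occur, except with probability $e^{-\rho l/16}$.

Now repeat the proof of (3), using $\rho l/4$ paths at the first step. All tops of the last bundle are reached, except with probability at most
$$
e^{-\rho l/16}+l\kappa^{\rho l/4}+2Nl\kappa^l .
$$
The same holds for the mirror image of the chain.

When both chains succeed, the process started from $\zeta$ contains $l$ disjoint paths that are to the left of 0 at time $t-\sigma$ and to the right of 0 at time $t$. It also contains $l$ disjoint paths that do the opposite. Every path from time $t-\sigma$ to $(0,t)$ crosses all the paths of one of these two families.

Apply Lemma 2 with $A=\zeta\times\{0\}$, $S=A\cup(\mathbb Z\times\{t-\sigma\})$ and $C=\{(0,t)\}$. We obtain
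$$
c_\sigma-P(0\in\xi_t^\zeta)\le\delta_l , \tag{4}
$$
where $\delta_l$ decreases exponentially in $l$, uniformly on $\mathcal V$.

Since $c_t\le c_\sigma$ and $\xi_t^\zeta\subset\xi_t^{\mathbb Z}$, this proves (b). Taking $\rho=1$ and $t=2n_{l+1}$ in (4) gives $0\le c_{2n_l}-c_{2n_{l+1}}\le\delta_l$. Thus $c$ is a uniform limit of polynomials on $\mathcal V$. ∎

## 6 The active phase

In this section we assume that $c=c(p)>0$, and we construct good tubes.

### 6.1 The spatial scale

Let $h(w,n)$ be the probability that the process started from $(-\infty,0]$ meets $[w,\infty)$ by time $n$.

**Lemma 7.** *Let $\beta=\alpha c/4$. If $w,n$ are positive integers and $h(2w,n)\ge1/2$, then $h(jw,jn)\ge\beta^j$ for all $j\ge1$.*

*Proof.* Put $f_t(x)=P(x\in\xi_t^{(-\infty,0]})$, which is nonincreasing in $x$. Let $f^*=\max_{t\le n}f_t(w)$, attained at $t=t^*$.

Use the construction of Section 4.1 with $S=\mathbb Z\times\{0\}$, $A=(-\infty,0]\times\{0\}$ and $z=(w,n)$. Let $u$ be the first time at which $\eta$ meets $[2w,\infty)$. By Harris's inequality, $P(z\in\xi,\ u\le n)\ge c/2$. We split this event according to the position at time $u$ of the lineage $\gamma$ of $z$.

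First consider $\gamma_u\ge2w$. Condition on the history up to the stopping time $u$. By Section 4.1, the descendants of $\xi_u\cap[2w,\infty)$ are dominated by the automaton started from $[2w,\infty)$. By reflection, this case has probability at most $f^*$.

Now let $\gamma_u<2w$. Either $z\in\eta$, or else $\gamma_0>0$ and $\gamma$ crosses a path of $\eta$ leading to $[2w,\infty)$ at time $u$. By Lemma 1(ii) and (iii), this case has probability at most $f^*/\alpha$.

Hence $c/2\le2f^*/\alpha$, that is, $f^*\ge\beta$. Take the weights of Lemma 1(i) for the source $(-\infty,0]\times\{0\}$ and the target $(w,t^*)$. The Markov property gives
$$
f_{t+t^*}(x+w)\ge\sum_{y\le0}\lambda(y)f_t(x+y)\ge\beta f_t(x).
$$
Iterating, $f_{jt^*}(jw)\ge\beta^j$. ∎

Let $W=W(n)$ be the largest integer $w$ such that the process with source $(-\infty,0]\times[0,n]$ meets $[w,\infty)$ by time $n$ with probability at least $1/2$. Since $p_1>0$, repeated trials show that $W(n)\to\infty$.

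**Lemma 8.** *For every $\delta>0$ there is $\vartheta>0$ such that $h(\delta W,\vartheta n)<1/2$ for all large $n$.*

*Proof.* Put $j=\lceil4/\delta\rceil$, and choose $\vartheta$ so that $(1-\beta^j)^{\lfloor1/(j\vartheta)\rfloor}\le1/2$. For large $n$, the integer $w=\lfloor\delta W/2\rfloor$ satisfies $jw>W$.

Suppose that $h(\delta W,\vartheta n)\ge1/2$. Lemma 7 then gives $h(W+1,j\lfloor\vartheta n\rfloor)\ge\beta^j$. The source $(-\infty,0]\times[0,n]$ has $\lfloor1/(j\vartheta)\rfloor$ independent trials of this kind. It therefore reaches $[W+1,\infty)$ with probability at least $1/2$, contrary to the definition of $W$. ∎

### 6.2 A limiting curve

Fix a free ultrafilter on the integers $n$, so that every bounded sequence has a limit. Call a sequence of events *sure* if its probabilities have limit 1. Finitely many such limits can be approximated simultaneously at arbitrarily large values of $n$.

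**Lemma 9.** *For every integer $M\ge1$ there is a continuous $g:[0,M]\to\mathbb R$, with $g(M)=0$, that has the following property. For every $\delta>0$, it is sure that the tube of half-width $\delta W$ around $t\mapsto Wg(t/n)$ is open.*

*Proof.* Let $I=[-\sqrt W,\sqrt W]$. The law of $\xi^{\mathbb Z}_{Mn}$ dominates the stationary state obtained by starting from $\mathbb Z$ in the remote past. That state is a translation-covariant function of the $U_z$, so it is ergodic, and its density is $c>0$. Therefore
$$
P(\xi^{\mathbb Z}_{Mn}\cap I=\emptyset)\to0 . \tag{5}
$$

For each $l\ge1$, divide $[0,Mn]$ into $N_l$ windows with endpoints $\lfloor iMn/N_l\rfloor$. A *jump event of level $l$* says that the process started from $(-\infty,aW/l]$ at the beginning of a window meets $[(a+1)W/l,\infty)$ during that window. Here $a$ is an integer with $|a|\le2N_l+2$. We also include the mirror images of these events. By Lemma 8 we can choose $N_l$, independently of $n$, so that each jump event has probability less than $1/2$ for large $n$.

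Consider a path from time 0 to $I\times\{Mn\}$, no subpath of which joins the source of a jump event of level $l$ to its target. We claim that in each window it stays within $2W/l$ of its position $x$ at the beginning of that window.

We argue backward in time. By induction, the path ends the window within $(2N_l+1)W/l$ of the origin. The jump event with $a=-(2N_l+2)$ and its mirror image then force $|x|<(2N_l+2)W/l$. The event with $a=\lceil xl/W\rceil$ gives the claimed upper bound, and symmetry gives the lower one.

For large $n$, the rescaled path $g(s)=\gamma_{ns}/W$, interpolated linearly, thus satisfies
$$
|g(M)|\le\frac1l,\qquad|g(s)-g(s')|\le\frac8l\quad\text{if }|s-s'|\le\frac M{2N_l}. \tag{6}
$$
Let $\mathcal K_L$ be the set of continuous functions satisfying (6) for all $l\le L$, and let $\mathcal K=\bigcap_L\mathcal K_L$. By the Arzelà–Ascoli theorem, every sequence $g_L\in\mathcal K_L$ has a subsequence converging uniformly to an element of $\mathcal K$. Hence $\mathcal K$ is compact, and every open set containing $\mathcal K$ contains some $\mathcal K_L$.

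Suppose that each $g\in\mathcal K$ has a width $\delta(g)$ for which openness of the tube is not sure. Finitely many of the open balls with center $g$ and radius $\delta(g)$ cover $\mathcal K$, and so they cover some $\mathcal K_L$.

Every path from time 0 to $I\times\{Mn\}$ then lies in one of finitely many tubes, or has a subpath joining the source and target of a jump event of level at most $L$. The number of corresponding events does not depend on $n$, and none of them is sure. By Lemma 3, the probability in (5) has a positive limit. This is a contradiction. ∎

### 6.3 Good tubes

**Proposition 10.** *If $c(p)>0$, there is an $m$-good tube for every sufficiently large $m$.*

*Proof. Case 1: for some $M$, the curve $g$ of Lemma 9 is not constant.*

For some small $\tau_0>0$, the function $g(s)+g(s+\tau_0)$ is not constant on $[0,M-\tau_0]$. Its values therefore differ by some $b_0>0$ at two points $s_0$ and $s_0+\sigma_0$ with $0<\sigma_0<\tau_0$.

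Apply Lemma 4 to the piece of $Wg(\cdot/n)$ starting at time $\lfloor s_0n\rfloor$, with
$$
\sigma=\lfloor\sigma_0n\rfloor,\qquad\tau=\lfloor\tau_0n\rfloor,\qquad w=b_0W/(100m).
$$
As $n\to\infty$, we have $b/W\to b_0$, and $R/b$ is eventually bounded by a constant independent of $m$. We can thus choose $n$ so that the hypotheses of the lemma hold with $\varepsilon=\kappa^m$.

Take $N=\lceil1920mR/b\rceil=O(m)$. The resulting tube has displacement at least $160m\cdot3R$. It fails with probability at most $(2Nm\kappa^m)^2$, which is less than $\kappa^m$ for large $m$.

*Case 2: the curve is constant for every $M$.*

Now vertical tubes of half-width $\delta W$ and duration $Mn$ are surely open, for all $\delta$ and $M$. We shall connect them by horizontal crossings.

Consider the box $(-r,W]\times[0,n]$, with the *wall* $(-r,0]\times[0,n]$ as its source. For $W>r$, column $W$ is reached with probability at least $p_1/2$. Indeed, with probability at least $1/2$ the process defining $W$ meets $[W-r,\infty)$ before time $n$. When it first does so, it has not yet reached column $W$, and it occupies that column at the next step with probability at least $p_1$.

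By repeated trials there is an $L$, independent of $n$, such that a box of duration $Ln$ is crossed in this way with probability at least $1-\kappa^m$. Put
$$
\sigma=m(Ln+1),\qquad\tau=2\sigma,\qquad w=W/(100m).
$$
Let $B_k$ consist of the $m$ vertical tubes of half-width $2w$ centered at $kW/3+10wi$, $0\le i<m$, over the times $[k\tau,(k+1)\tau+\sigma]$. Choose $n$ so that $w\ge r$ and each tube fails with probability at most $\kappa^m$.

In $J_k=[(k+1)\tau,(k+1)\tau+\sigma]$ place $m$ boxes of duration $Ln$ at disjoint times, shifted horizontally by $\lfloor(k-1)W/3\rfloor$. Their walls lie to the left of $B_k$, and their last column lies to the right of $B_{k+1}$.

Let $T$ be a tube of $B_{k+1}$, and take as domain the union of $T$ and these boxes. A path from the bottom of $T$ to its top that avoids the walls crosses every path joining a wall to the last column. Apply Lemma 2 with the walls as $A$. It shows that the walls reach the top of $T$, except with probability $(m+2)\kappa^m$.

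Let $D_k$ be the union of $B_0,\dots,B_k$ and of the boxes in $J_0,\dots,J_{k-1}$. Define $A$ and $F_k$ as in Lemma 4. On $F_k$ there are $m$ disjoint occupied paths in $B_k$ spanning $J_k$.

Any path in $D_{k+1}$ from the walls in $J_k$ to the top of $T$ starts to the left of $B_k$. At the end of $J_k$ it is within $r$ of $B_{k+1}$. It therefore crosses all $m$ paths. A second application of Lemma 2, with $S$ the union of $A$ and these walls, gives
$$
P(F_k\setminus F_{k+1})\le m(m+3)\kappa^m .
$$

The domains $D_k$ lie within $2W$ of the line $x=Wt/(3\tau)$. Take $N=2880m$, and use two disjoint translates of $D_{N-1}$ as before. We obtain a straight tube of half-width $6W$ and displacement at least $160m\cdot6W$. It fails with probability at most $[Nm(m+3)\kappa^m]^2$, which is less than $\kappa^m$ for large $m$. ∎

*Proof of Theorem 1(a) and (b).* If $c(p)>0$, combine Propositions 10 and 6. If $c(p)=0$, then (b) is immediate. In that case $c$ is also continuous at $p$, because $c=\inf_tc_t$ is nonnegative and upper semicontinuous. ∎

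## 7 Extended phase diagram

### 7.1 Growth from a single cell

Call a rule *subadditive* if $p_k$ is nondecreasing and $p_{i+j}\le p_i+p_j$ for $i+j\le d$. All rules in $\mathcal S$ are subadditive, and we now allow $p_d=1$.

For such a rule, the updates of $\xi^A$ and $\xi^B$ can be coupled so that their union contains $\xi^{A\cup B}$. This gives the subadditivity inequality introduced by Harris [20] for contact interactions:
$$
P(x\in\xi_t^{A\cup B})\le P(x\in\xi_t^A)+P(x\in\xi_t^B). \tag{7}
$$
In particular, $c_t\le E|\xi_t^{\{0\}}|$.

**Proposition 11.** *Let $p$ be subadditive with $c(p)>0$, and let $u>0$. Suppose that $p'_0=0$ and $p'_k\ge p_ke^u/(1-p_k+p_ke^u)$ for all $k$. Then a single cell survives under $p'$ with probability at least $1-e^{-u}$.*

*Proof.* For finite $A$ and $s<1$, put $G_s(A)=\sum_ts^tE_p|\xi_t^A|$. Then $G_s(\{0\})\ge c/(1-s)\to\infty$ as $s\uparrow1$. By (7), the ratios $G_s(A)/G_s(\{0\})$ are bounded by $|A|$. Along some sequence $s\uparrow1$ they converge, for every $A$, to a limit $V(A)$ with
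$$
V(\emptyset)=0,\qquad V(\{0\})=1,\qquad0\le V(A\cup\{x\})-V(A)\le1 .
$$
Since $G_s(A)=|A|+sE_pG_s(\xi_1^A)$, we have $E_pV(\xi_1^A)=V(A)$.

Reveal the states $X_i$ of the cells of $\xi_1^A$ one at a time, and let $k_i$ be their numbers of occupied parents. The martingale decomposition under $p$ is an identity
$$
V(\xi_1^A)-V(A)=\sum_i\Delta_i(X_i-p_{k_i}),
$$
where $\Delta_i\in[0,1]$ depends only on the earlier cells.

Let $\psi(y)=\log(1-p_{k_i}+p_{k_i}e^y)$, so that $\psi'\ge p_{k_i}$ for $y\ge0$. Under $p'$, given the earlier cells,
$$
\log E\,e^{-u\Delta_i(X_i-p_{k_i})}\le\psi(u-u\Delta_i)-\psi(u)+u\Delta_ip_{k_i}\le0 .
$$
Thus $e^{-uV(\xi_t)}$ is a supermartingale under $p'$. It starts at $e^{-u}$ and equals 1 after extinction, so extinction has probability at most $e^{-u}$. ∎

*Proof of Theorem 1(c).* If $c(p)>0$, part (a) gives $c(sp)>0$ for some $s<1$. Proposition 11, applied to $sp$ with $e^u=1/s$, shows that a single cell survives at $p$ with probability at least $1-s$.

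The converse follows from two published results for nondecreasing rules with $p_d<1$. By [12] (see also [13, Theorem 1.1]), survival of a single cell at $p$ implies survival at $sp$ for $s$ close to 1. By [13, Section 2.1], $c(p)=0$ implies that a single cell dies out at $sp$ for every $s<1$. ∎

### 7.2 Radius one

Fix $p_2\le p_3<1$ with $2/3<p_2\le2/3+(1-p_3)/90$. The mean-field density then jumps as $p_1$ varies [6]. The true density does not.

To see this, take $p_1=p_2/2$. The rule is subadditive, and
$$
E|\xi_2^{\{0\}}|=9p_1^2-p_1^3(3p_1-p_3)\le9p_1^2-\frac{1-p_3}{27}<1 .
$$
By (7), the expected population decays geometrically. Hence $c=0$ for all $p_1\le p_2/2$, and upper semicontinuity gives continuity at these points. For $p_2/2<p_1\le p_2$ the rule is in $\mathcal S$. Thus $c$ is continuous on the whole segment $0\le p_1\le p_2$.

Proposition 11 also applies to the case $p_3=1$, with two absorbing states. On the symmetric line, the rule $(q,1-q,1)$ is subadditive for $1/3\le q\le1/2$, and it has $c=1$. Choosing such a $q$ with $1-p_2<q<p_1$, we find that a single occupied cell survives with positive probability whenever
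$$
p_1+p_2>1,\qquad p_1>\tfrac13,\qquad p_2>\tfrac12 .
$$

## 8 Conclusion

We have studied totalistic PCA of arbitrary radius whose transition probabilities satisfy (1). For radius one, this is the region $0<p_1\le p_2\le p_3<1$, $p_1>p_2/2>p_3/3$. In region (1):

1. The asymptotic density is continuous, so there is no first-order transition, either to the empty state or inside the active phase.
2. The asymptotic state is the same for every positive initial density.
3. With one random number per site, the density of damage tends to zero, so there is no chaotic phase.
4. A single cell can survive exactly when the asymptotic density is positive.

The proof does not determine the critical exponents. Apart from the cases in Section 7.2, it also leaves open the order of the transition when $p_k$ is not monotone or $p_k/k$ is not strictly decreasing.
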